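# Period Torsors and Hecke L-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** The period torsor of the abelian varieties over a number field is determined by its local classes together with the critical values of Hecke $L$-series. The local classes alone leave a group of possibilities isomorphic to $\mathbb R\times\hat{\mathbb Z}^{\mathbb N}$.

**Contents.** Introduction. 1. Preliminaries. 2. The period torsor of CM-motives. 3. The period torsor of abelian motives. References.

## Introduction

Let $G^{\mathsf{AV}}$ be the motivic Galois group of the abelian varieties over $\mathbb Q$. The tensor isomorphisms from Betti to de Rham cohomology form a $G^{\mathsf{AV}}$-torsor $P^{\mathsf{AV}}$, the period torsor. Restriction to CM-motives and to Artin motives gives morphisms
$$P^{\mathsf{AV}}\to P^{\mathsf{CM}}\to P^{\mathsf{Art}}=\operatorname{Spec}\mathbb Q^{\rm al}.$$
Milne (2004, 3.13), extending and correcting work of Blasius and Borovoi (1999), proved that the first arrow is determined up to isomorphism by its local classes.

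That theorem takes $P^{\mathsf{CM}}$ as known. The candidates for the second arrow are classified by $H^1(\mathbb Q,T)$, where $T={}_fS$ is a twist of the Serre group. They cannot be told apart at any finite level (Wintenberger 1990), but there are uncountably many of them (Milne 2004, 2.11). Milne left open the problem of characterizing $P^{\mathsf{CM}}$, and raised the question whether its local classes suffice (ibid., 2.26). For $P^{\mathsf{AV}}$ he expected that they do not (ibid., 3.32).

We settle these questions over an arbitrary number field $k$. A torsor over $P^{\mathsf{Art}}$, together with a complex point, assigns a period $c^+$ to each critical Hecke character $\chi$ of a CM-field. We say that the torsor satisfies *Deligne's condition* if, for some choice of the point, $L(\chi,0)$ is always a rational multiple of $c^+$ (see 2.6).

**Theorem A** (3.7, 3.8). *A $G^{\mathsf{AV}}$-torsor over $k$ is isomorphic to $P^{\mathsf{AV}}$ if and only if it satisfies Deligne's condition and is isomorphic to $P^{\mathsf{AV}}$ over every completion of $k$. No finite or real prime can be omitted.*

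**Theorem B** (2.4, 3.6). *The isomorphism classes of $G^{\mathsf{AV}}$-torsors that are everywhere locally isomorphic to $P^{\mathsf{AV}}$ are in canonical bijection with*
$$\text{Ш}(k,T)=\operatorname{Ker}\Bigl(H^1(k,T)\to\prod_vH^1(k_v,T)\Bigr).$$
*As an abstract group, $\text{Ш}(k,T)\approx\mathbb R\times\hat{\mathbb Z}^{\mathbb N}$. Distinct classes remain distinct over every finite extension of $k$.*

In §1 we collect some facts about inverse limits and decomposition groups.

In §2 we compute $H^1(k,T)$, and prove that Deligne's condition alone characterizes $P^{\mathsf{CM}}$. That $P^{\mathsf{CM}}$ satisfies the condition is a theorem of Blasius (1986). The relation between CM-periods and $L$-values up to algebraic factors is older (Shimura 1975; Deligne 1979, §8), but it says nothing about the class of a torsor. We show that the $L$-values determine twice the class, and that $H^1(k,T)$ is torsion-free. They determine the period *point* only up to signs, and we find this ambiguity exactly.

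In §3 we pass to abelian varieties. Milne's theorem cannot be applied directly, because local isomorphisms with $P^{\mathsf{AV}}$ need not be compatible with a global isomorphism of the CM-quotients. We get round this by proving that the maps from suitable de Rham groups to their largest commutative quotients are surjective on points over every completion of $k$.

### Notations and conventions

Motives are defined by absolute Hodge classes, and cohomology is fpqc cohomology. We take $\mathbb Q^{\rm al}\subset\mathbb C$, and write $\Gamma=\operatorname{Gal}(\mathbb Q^{\rm al}/\mathbb Q)$, $\Gamma_F=\operatorname{Gal}(\mathbb Q^{\rm al}/F)$, and $\iota$ for complex conjugation. On a space of Hodge type $(a,b)$, the elements $\mu(z)$, $h(z)$, $w(z)$ act as $z^a$, $z^a\bar z^b$, $z^{a+b}$. A simple algebraic group may have a finite centre, and its *index* is the degree of its universal covering. Transition maps are denoted by $u$, and $\mathfrak c=2^{\aleph_0}$. References to Milne 2004 use the numbering of the arXiv version.

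For a Tannakian category $\mathsf M$ of motives over $\mathbb Q$ containing the Artin motives, $G_{\rm B}^{\mathsf M}$ and $G_{\rm dR}^{\mathsf M}$ are the groups of the fibre functors $\omega_{\rm B}$ and $\omega_{\rm dR}$. We fix a number field $k\subset\mathbb Q^{\rm al}$. The Betti group, the period torsor, and the period point of the corresponding category of motives over $k$ are denoted by $G^{\mathsf M}$, $P^{\mathsf M}$, and $p^{\mathsf M}\in P^{\mathsf M}(\mathbb C)$. Thus $G^{\mathsf M}$ is the inverse image of $\Gamma_k$ in $(G^{\mathsf M}_{\rm B})_{/k}$, and $P^{\mathsf M}$ is the part of the base change of the period torsor over $\mathbb Q$ that lies above the component $P^{\mathsf{Art}}=\operatorname{Spec}\mathbb Q^{\rm al}$ of $\operatorname{Spec}(\mathbb Q^{\rm al}\otimes k)$.

## 1 Preliminaries

### Inverse limits and torsors

**1.1.** For an inverse sequence of groups, $\varprojlim^1A_n$ is the quotient of $\prod A_n$ by the relation $(x_n)\sim(a_nx_nu(a_{n+1})^{-1})$. It is trivial if the transition maps are surjective, or if the system is one of compact groups. We use the following results from Milne 2004 (1.10, 1.12, 1.13).

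(a) Let $G=\varprojlim G_n$, where the $G_n$ are affine algebraic groups over a field $\Omega$ of characteristic zero and the transition maps are surjective. Then $H^1(\Omega,G)\to\varprojlim H^1(\Omega,G_n)$ is surjective, with kernel $\varprojlim^1G_n(\Omega)$.

(b) Let $B\to C$ be a faithfully flat homomorphism with kernel $A$, and let $P\to Q$ be a morphism from a $B$-torsor to a $C$-torsor. The $B$-torsors over $Q$ are classified by $H^1(\Omega,P\wedge^BA)$, and $P$ corresponds to the neutral element.

**Lemma 1.2.** *Let $1\to A_n\to B_n\to C_n\to1$ be an exact sequence of inverse sequences of groups. If the maps $A_{n+1}\to A_n$ are surjective, then $\varprojlim^1B_n\to\varprojlim^1C_n$ is bijective.*

*Proof.* Surjectivity is clear. Suppose that $(x_n)$ and $(y_n)$ have equivalent images. After changing $(x_n)$ within its class, we may suppose that the images are equal. Put $a_0=1$, and choose $a_{n+1}\in A_{n+1}$ successively so that $u(a_{n+1})=y_n^{-1}a_nx_n\in A_n$. Then $y_n=a_nx_nu(a_{n+1})^{-1}$. ∎

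**Lemma 1.3.** *Let $A$ be a torsion-free quotient of $\varprojlim^1A_n$, where the $A_n$ are countable abelian groups. Suppose that $A$ has a divisible subgroup of cardinality $\mathfrak c$, and that $A/rA$ has cardinality $\mathfrak c$ for every prime $r$. Then $A\approx\mathbb R\times\hat{\mathbb Z}^{\mathbb N}$.*

*Proof.* Sequences with finite support are trivial in $\varprojlim^1A_n$. Hence $A$ is a quotient of $\prod A_n/\bigoplus A_n$, which is algebraically compact (Fuchs 1970, §42). A quotient of an algebraically compact group is cotorsion, and a torsion-free cotorsion group is algebraically compact (ibid., §54). Therefore $A$ is the product of a $\mathbb Q$-vector space and, for each $r$, the $r$-adic completion of a free $\mathbb Z_r$-module (ibid., §40). It is determined by the dimension of the vector space and the dimensions of the $A/rA$. These all equal $\mathfrak c$, both for $A$ and for $\mathbb R\times\hat{\mathbb Z}^{\mathbb N}$. ∎

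### Decomposition groups

**1.4.** We shall need three classical facts.

(a) An open subgroup of the decomposition group of a finite prime has trivial centralizer in $\Gamma$ (see Mochizuki 2004, 1.1.1).

(b) A complex conjugation generates its own centralizer in $\Gamma$ (Artin–Schreier).

(c) Every continuous automorphism of $\Gamma_k$ is conjugation by an element of $\Gamma$ (Neukirch–Uchida; see Neukirch et al. 2008, 12.2.1).

Let $\mathcal F$ be the set of totally real subfields of $\mathbb Q^{\rm al}$ that are finite and Galois over $\mathbb Q$, and let $\mathbb Q^{\rm tr}$ be their union. Put $\Delta_F=\operatorname{Gal}(F/\mathbb Q)$ and $\Delta=\operatorname{Gal}(\mathbb Q^{\rm tr}/\mathbb Q)$. For a prime number $l$, an embedding $j\colon\mathbb Q^{\rm al}\to\mathbb Q_l^{\rm al}$ identifies $D=\operatorname{Gal}(\mathbb Q_l^{\rm al}/\mathbb Q_l)$ with a subgroup of $\Gamma$. It acts on $\Delta$ by conjugation.

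**Lemma 1.5.** *If $y\in\Delta$ is not in the image of $D$, then its stabilizer in $D$ is trivial.*

*Proof.* Let $\tilde v$ be the prime of $\mathbb Q^{\rm tr}$ defined by $j$. There is an $F\in\mathcal F$ on which $\tilde v$ and $y\tilde v$ induce distinct primes $v$ and $v'$. Suppose that $d\ne1$ stabilizes $y$. Because $\mathbb Q_l$ is not formally real, $D$ is torsion-free. After replacing $d$ with a power, we may therefore suppose that it is trivial on $F$.

Choose $\alpha\in\mathbb Q_l^{\rm al}$ with $d\alpha\neq\alpha$, and let $e$ be its degree over $F_v$. By weak approximation, there is a monic polynomial of degree $e$ in $F[X]$ that is close to the minimum polynomial of $\alpha$ at $v$, and close to $(X-1)\cdots(X-e)$ at $v'$ and at the infinite primes. Its splitting field $N$ over $F$ is totally real, and $v'$ splits completely in $N$. One of its roots is close to $\alpha$, and so $d$ acts nontrivially on $N$.

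On the other hand, $d$ fixes $\tilde v$ and commutes with $y$, and so it fixes $y\tilde v$. Hence $d|N$ lies in a decomposition group of $N/F$ above $v'$, which is trivial. This is a contradiction. ∎

**Notes.** The proof of 1.5 adapts F. K. Schmidt's argument that distinct decomposition groups in $\Gamma$ intersect trivially (Neukirch et al. 2008, XII §1).

## 2 The period torsor of CM-motives

### The twisted Serre group

**2.1.** Let $S=\varprojlim S^K$ be the Serre group, and let $T={}_fS=(G^{\mathsf{CM}}_{\rm dR})^\circ$. The fields $K=F(i)$ with $F\in\mathcal F$ are cofinal among the CM-fields of finite degree, and we put $T^F={}_fS^{F(i)}$.

The group $X_*(S^K)$ has generators $w$ and $\tau\mu$, $\tau\in\operatorname{Gal}(K/\mathbb Q)$, and relations $\tau\mu+\iota\tau\mu=w$. The twisted action of $\Gamma$ is $\sigma*\tau\mu=\sigma\tau\sigma^{-1}\mu$ (Milne 2004, 2.5, 2.12, 2.13). Identify $\Delta_F$ with $\operatorname{Gal}(K/\mathbb Q(i))$. Then $w$ and the $x\mu$, $x\in\Delta_F$, form a basis, and so
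$$T^F=\mathbb G_m\times R^F,\qquad X_*(R^F)=\mathbb Z[\Delta_F],$$
with $\Gamma$ acting on $\Delta_F$ by conjugation (cf. ibid., 2.14). Put $R=\varprojlim R^F$.

For a field $\Omega$ with $\mathbb Q^{\rm al}\subset\Omega^{\rm al}$, the group $R^F(\Omega)$ consists of the maps $b\colon\Delta_F\to(\Omega^{\rm al})^\times$ such that $b(\sigma x\sigma^{-1})=\sigma b(x)$ for all $\sigma\in\operatorname{Gal}(\Omega^{\rm al}/\Omega)$. The transition maps are given by
$$(ub)(x)=\prod_{y\mapsto x}b(y).$$
The element $\mu(z)$ takes the value $z$ at $1$ and the value $1$ elsewhere. Let $Z_x$ be the stabilizer of $x$ in $\Gamma_k$, and let $k_x$ be its fixed field. Then $R^F(k)=\prod k_x^\times$, where $x$ runs over representatives for the $\Gamma_k$-orbits.

By Hilbert's Theorem 90, $H^1(\Omega,T^F)=0$ (Wintenberger 1990, 1.3). Hence
$$H^1(\Omega,T)=\varprojlim{}^1\,T^F(\Omega)=\varprojlim{}^1\,R^F(\Omega).\tag{1}$$
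Over $\mathbb R$ and $\mathbb C$ the tori $T^F$ are split and the transition maps are surjective on points, and so (1) is zero for these fields.

### Universal norms

**Lemma 2.2.** *Let $l$, $j$, $D$ be as in 1.5, and let $m\geq1$. Suppose that $x\in\Delta_F$ is fixed by $D$ but is not in the image of $D$. For all sufficiently large $F'\in\mathcal F$, every $b$ in the image of $R^{F'}(\mathbb Q_l)\to R^F(\mathbb Q_l)$ satisfies $b(x)\in\mathbb Q_l^{\times m}$.*

*Proof.* Let $N/\mathbb Q_l$ be the finite abelian extension with norm group $\mathbb Q_l^{\times m}$, and let $U\subset D$ be the subgroup fixing it. For $F'\supset F$, consider the set of pairs $(d,y)\in(D\smallsetminus U)\times\Delta$ such that $y|F=x$ and $d$ fixes $y|F'$. These sets are compact, they decrease as $F'$ grows, and their intersection is empty by 1.5. They are therefore empty for large $F'$.

For such an $F'$, the stabilizer $D_y$ of each $y\in\Delta_{F'}$ above $x$ is contained in $U$. Write $b=ub'$. The product of the values of $b'$ on the $D$-orbit of $y$ is the norm of $b'(y)$ from the fixed field of $D_y$. This field contains $N$, and so $b(x)$ is a product of norms from $N$. ∎

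**Proposition 2.3.** (a) *The map $T(k)\to T^{\mathbb Q}(k)=k^\times\times k^\times$ is bijective.*

(b) *The group $H^1(k,T)$ is torsion-free, and $H^1(k,T)\to H^1(k',T)$ is injective for every finite extension $k'$ of $k$.*

*Proof.* (a) Let $(b_F)\in R(k)$, and let $x\neq1$ in $\Delta_F$. Apply 2.2 with a prime $l$ that splits completely in $kF$. We find that $jb_F(x)\in\bigcap_m\mathbb Q_l^{\times m}=\{1\}$. Hence $R(k)=\mu(k^\times)$.

(b) The norm maps $R^F(k')\to R^F(k)$ show that the kernel of $H^1(k,T)\to H^1(k',T)$ is killed by $[k':k]$. The second assertion therefore follows from the first. Moreover, in proving that there is no element of prime order $r$, we may suppose that $k$ contains the $r$th roots of $1$.

There is an exact sequence
$$R(k)\to H^1(k,R[r])\to H^1(k,R)\xrightarrow{\ r\ }H^1(k,R).$$
The groups $R^F[r]$ are finite and their transition maps are surjective, and so 1.1(a) gives
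$$H^1(k,R[r])=\varprojlim R^F(k)/R^F(k)^r.$$
Let $(b_F)$ represent an element of this limit. It suffices to prove that
$$b_F(x)\in k_x^{\times r}\quad\text{for all }F\text{ and all }x\ne1\text{ in }\Delta_F,\tag{2}$$
for then the element comes from $\mu(b_{\mathbb Q})\in R(k)$. Let $\kappa_x$ be the Kummer character of $Z_x$ defined by $b_F(x)$.

We first show that
$$\kappa_x(\sigma)=1\quad\text{if }\sigma\in Z_x\text{ and }x\notin\langle\sigma|F\rangle.\tag{3}$$
Let $\beta^r=b_F(x)$, and let $N$ be a finite Galois extension of $\mathbb Q$ containing $k$, $F$, and $\beta$. By Chebotarev's theorem we can choose $l$ and $j$ so that $D$ has image $\langle\sigma|N\rangle$ in $\operatorname{Gal}(N/\mathbb Q)$. Then $j(k_x)\subset\mathbb Q_l$, and $x$ satisfies the hypotheses of 2.2. Modulo $r$th powers, $b_F$ comes from every $R^{F'}(k)$, and so $jb_F(x)\in\mathbb Q_l^{\times r}$. As $\mathbb Q_l$ contains the $r$th roots of $1$, it contains $j\beta$. Thus $\sigma\beta=\beta$, which proves (3).

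Now fix $x\neq1$ in $\Delta_F$, and let $e=[F:\mathbb Q]$. Choose two primes $q\equiv1\bmod 2e$ that are unramified in $kF$, and let $F_1$ be the composite of the subfields of degree $e$ of the two fields $\mathbb Q(\zeta_q)$. Then $F_1$ is totally real and linearly disjoint from $kF$, and its Galois group $C$ is a free $\mathbb Z/e$-module with a basis $c_1,c_2$. Put $F'=FF_1$, so that $\Delta_{F'}=\Delta_F\times C$.

Let $y\in\Delta_{F'}$ lie above $x$. Then $Z_y=Z_x$, and (3) for $F'$ shows that $\kappa_y$ is trivial on $\Gamma_{kF}$. Given $\sigma\in Z_y$, choose $\sigma_1,\sigma_2\in\sigma\Gamma_{kF}$ with images $c_1,c_2$ in $C$. If we had $y=\sigma_1^{a}|F'=\sigma_2^{a'}|F'$, then $ac_1=a'c_2$. This would force $e\mid a$, and hence $x=1$. Therefore (3) applies to at least one $\sigma_i$, and
$$\kappa_y(\sigma)=\kappa_y(\sigma_i)=1.$$
We have shown that $b_{F'}(y)\in k_x^{\times r}$ for every $y$ above $x$. On taking the product over these $y$, we obtain (2). ∎

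### The failure of the Hasse principle

**Theorem 2.4.** *The sequence*
$$0\to\text{Ш}(k,T)\to H^1(k,T)\to\prod_vH^1(k_v,T)\to0$$
*is exact. Both $\text{Ш}(k,T)$ and $H^1(k,T)$ are isomorphic to $\mathbb R\times\hat{\mathbb Z}^{\mathbb N}$.*

*Proof.* Choose $F_0\in\mathcal F$ with a noncentral element $x\in\Delta_{F_0}$. The field $k_x$ contains a totally real field other than $\mathbb Q$, and so it has a unit of infinite order. For $F\supset F_0$, let $\varphi\colon R^F(k)\to k_x^\times$ be the transition map to $R^{F_0}(k)$ followed by evaluation at $x$.

We construct a cofinal sequence $F_0\subset F_1\subset\cdots$ in $\mathcal F$, writing $A_n=R^{F_n}(k)$. Given $F_n$, choose a prime $l_n>n$ that splits completely in $kF_n$, and an embedding $j_n\colon\mathbb Q^{\rm al}\to\mathbb Q_{l_n}^{\rm al}$. By 2.2 we can take $F_{n+1}$ so large that
$$j_n\varphi(A_{n+1})\subset\mathbb Q_{l_n}^{\times n!},\qquad j_0\varphi(A_{n+1})\subset\mathbb Q_{l_0}^{\times n!}.\tag{4}$$

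*The exact sequence.* For a finite prime $v$, let $I_{n,v}$ be the quotient of $R^{F_n}(k_v)$ by its largest compact subgroup. Then $H^1(k_v,T)=\varprojlim^1_nI_{n,v}$. Let $V_n$ be the set of finite primes of $k$ with residue characteristic at most $n$. Weak approximation gives an exact sequence of inverse systems
$$1\to A_n'\to A_n\to\prod_{v\in V_n}I_{n,v}\to0,$$
which defines $A'_n$. The functor $\varprojlim^1$ is right exact, commutes with products, and is unaffected by changing finitely many terms. Hence
$$\varprojlim{}^1A'_n\to H^1(k,T)\to\prod_vH^1(k_v,T)\to0$$
is exact. This proves the first assertion, and shows that $\text{Ш}(k,T)$ is a quotient of $\varprojlim^1A'_n$. In view of 2.3(b), it remains to check the two cardinality conditions in 1.3.

*The quotients modulo $r$.* Put $o_n=\operatorname{ord}_{l_n}\circ j_n$, and consider the homomorphism
$$\eta\colon\prod A_n\to\prod(\mathbb Z/n!)\Big/\bigoplus(\mathbb Z/n!),\qquad(t_n)\mapsto\bigl(o_n(\varphi(t_0)\cdots\varphi(t_n))\bigr)_n.$$
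If $t_n=a_nu(a_{n+1})^{-1}$ for all $n$, then the $n$th component is $o_n\varphi(a_0)-o_n\varphi(a_{n+1})$. The first term is zero for almost all $n$, and the second is divisible by $n!$ by (4). Thus $\eta$ factors through $H^1(k,T)$.

Because $R^{F_n}$ splits over $\mathbb Q_{l_n}$ and $l_n>n$, weak approximation shows that $o_n\varphi\colon A'_n\to\mathbb Z$ is surjective. On choosing the $t_n\in A_n'$ one after another, we see that $\eta$ is already surjective on $\text{Ш}(k,T)$. For each prime $r$, the target of $\eta$ maps onto $\prod\mathbb F_r/\bigoplus\mathbb F_r$, which has cardinality $\mathfrak c$.

*The divisible part.* Let $U_n\subset A'_n$ be the product of the groups of units of the rings of integers in the factors of $A_n=\prod k_y^\times$. Each $U_n/U_n^m$ is finite, and so right exactness shows that $\varprojlim^1U_n$ is divisible. We prove that its image in $\text{Ш}(k,T)$ has cardinality $\mathfrak c$.

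Let $W=\hat{\mathbb Z}\times\mathbb Z_{l_0}^\times$ be the profinite completion of $\mathbb Q_{l_0}^\times$. By (4), the product $\prod_n j_0\varphi(t_n)$ converges in $W$ for every $(t_n)\in\prod A_n$, and it defines a homomorphism
$$H^1(k,T)\to W/j_0(k_x^\times).$$
As $\varphi$ is a product of norm maps, $\varphi(U_n)$ contains an element of infinite order. By taking suitable powers, we find elements $\alpha_n\in j_0\varphi(U_n)$ for which the numbers $\operatorname{ord}_{l_0}(\alpha_n-1)$ are finite, positive, and strictly increasing. The products $\prod_{n\in J}\alpha_n$, for $J\subset\mathbb N$, are then distinct. Since $k_x^\times$ is countable, they give $\mathfrak c$ elements of $W/j_0(k_x^\times)$. ∎

### Critical values

**2.5.** We regard a character $\nu$ of $S$ as the function $\sigma\mapsto\langle\nu,\sigma\mu\rangle$ on $\Gamma$. For a CM-field $K$ of finite degree, $X^*(S^K)$ then consists of the functions on $\Sigma_K=\Gamma/\Gamma_K$ such that $\nu(g)+\nu(\iota g)$ is a constant $m$, the weight. For $g\in\Sigma_K$ and $\Phi\subset\Sigma_K$, define characters of $S$ by
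$$\nu_g(\sigma)=\nu(\sigma g),\qquad\nu_\Phi=\sum_{g\in\Phi}\nu_g.$$

Let $\chi$ be an algebraic Hecke character of $K$ with values in a number field $E$. Let $M$ be the restriction of scalars to $\mathbb Q$ of its motive (Schappacher 1988, Chapter I). It is a CM-motive with coefficients in $E$. If $\nu\in X^*(S^K)$ is the infinity type of $\rho\circ\chi$ for an embedding $\rho\colon E\to\mathbb C$, then $S$ acts on $\omega_{\rm B}(M)\otimes_{E,\rho}\mathbb C$ through the characters $\nu_g$, $g\in\Sigma_K$. The line belonging to $g$ has Hodge type $(\nu(g),m-\nu(g))$. Every $\nu\in X^*(S^K)$ is the infinity type of some Hecke character.

The character $\chi$ is *critical* if $\Phi=\{g\mid\nu(g)<0\}$ is a CM-type. Its $L$-series takes values in $E\otimes\mathbb C$. When $m\le-3$, the Euler product converges absolutely at $0$, and so $L(\chi,0)$ is invertible.

A *pointed torsor* is a $G^{\mathsf{CM}}$-torsor $P$ over $k$, together with a morphism $P\to P^{\mathsf{Art}}$ and a point $p\in P(\mathbb C)$ above $p^{\mathsf{Art}}$. Twisting $\omega_{\rm B}$ by $P$ gives a fibre functor $\omega_P$ over $k$ on which $T$ acts. The cocharacter $\mu$ of $T$ is defined over $\mathbb Q$, and so it grades $\omega_P$. Because $H^1(k,T^F)=0$ for all $F$, the graded $E\otimes k$-module $\omega_P(M)$ is isomorphic to $\omega_{\rm dR}(M)\otimes k$. In particular, its part $\omega_P(M)^{<0}$ of negative degree is free.

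Let $\chi$ be critical, and let $\omega_{\rm B}(M)^+$ be the subspace fixed by the infinite Frobenius $F_\infty$. The point $p$, followed by projection, gives an isomorphism
$$\omega_{\rm B}(M)^+\otimes\mathbb C\to\omega_P(M)^{<0}\otimes_k\mathbb C.$$
We denote its determinant with respect to rational bases by
$$c^+(\chi;P,p)\in(E\otimes\mathbb C)^\times/(E\otimes k)^\times.$$

**Definition 2.6.** A pointed torsor $(P,p)$ satisfies *Deligne's condition* if
$$L(\chi,0)\in(E\otimes k)\cdot c^+(\chi;P,p)$$
for every critical Hecke character $\chi$ of a CM-field. For $\mathsf M\supset\mathsf{CM}$, a $G^{\mathsf M}$-torsor satisfies Deligne's condition if the induced $G^{\mathsf{CM}}$-torsor underlies such a pointed torsor.

For $(P^{\mathsf{CM}},p^{\mathsf{CM}})$, the part of negative degree is $\omega_{\rm dR}(M)/F^0$ tensored with $k$, and $c^+$ is the period of Deligne 1979. Blasius (1986) proved that $L(\chi,0)$ lies in $E$ times this period (see also Kufner 2024). Thus $(P^{\mathsf{CM}},p^{\mathsf{CM}})$ satisfies Deligne's condition.

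The $E$-linear determinant of the action of $T$ on $\omega_{\rm dR}(M)/F^0$ is a homomorphism
$$\lambda_\chi\colon T\to(\mathbb G_m)_{E/\mathbb Q}$$
defined over $\mathbb Q$. With the notation of 2.5, its $\rho$-component is $\nu_\Phi$.

**Lemma 2.7.** (a) *Let $\Lambda\subset X^*(S)$ be generated by the components of the $\lambda_\chi$, where $\chi$ runs over the critical characters of weight $\leq-3$ of $K=F(i)$ and of $\mathbb Q(i)$. Then $\Lambda$ contains $X^*(S^{\mathbb Q(i)})$ and $2X^*(S^K)$.*

(b) *For every critical $\chi$, and every $\varepsilon\in T(\mathbb C)$ with $\varepsilon^2=1$, we have $\lambda_\chi(\varepsilon)=\pm1$.*

*Proof.* (a) Fix a CM-type $\Phi$ on $K$. The weight $m$ and the values $\nu(g)$, $g\notin\Phi$, are free coordinates on $X^*(S^K)$. If $m\le-3$ and these values are nonnegative, then $\nu$ is critical with CM-type $\Phi$. Such $\nu$ generate $X^*(S^K)$, and so $\nu_\Phi\in\Lambda$ for all $\nu$ and all $\Phi$.

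The same argument for $\mathbb Q(i)$, with $\Phi=\{1\}$, shows that $\Lambda\supset X^*(S^{\mathbb Q(i)})$. In particular, $\Lambda$ contains the constant functions. On comparing two CM-types on $K$ that differ only by the exchange of $1$ and $\iota$, we find that $\nu-\nu_\iota\in\Lambda$. As $\nu+\nu_\iota$ is constant, $2\nu\in\Lambda$.

(b) The CM-type $\sigma\Phi$ is obtained from $\Phi$ by replacing some number $e(\sigma)$ of its elements with their conjugates. Hence
$$\nu_\Phi(\sigma)=\sum_{g\in\sigma\Phi}\nu(g)\equiv\nu_\Phi(1)+m\,e(\sigma)\pmod2.$$
Now $(-1)^{e(\sigma)}$ is the sign of $\sigma$ as a permutation of $\Sigma_K$. Therefore $\nu_\Phi$ is a class function modulo $2$, which means that it is fixed in $X^*(T)/2X^*(T)$ by the twisted action of $\Gamma$. This action permutes the components of $\lambda_\chi$ transitively, and so they all take the same value at $\varepsilon$. ∎

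### Characterizing $P^{\mathsf{CM}}$

**Theorem 2.8.** *Up to isomorphism, $P^{\mathsf{CM}}$ is the only $G^{\mathsf{CM}}$-torsor satisfying Deligne's condition. More precisely, a pointed torsor satisfies the condition if and only if it is isomorphic to $(P^{\mathsf{CM}},\varepsilon p^{\mathsf{CM}})$ for some $\varepsilon\in T(\mathbb C)$ with $\varepsilon^2=1$.*

*Proof.* The pairs $(P^{\mathsf{CM}},\varepsilon p^{\mathsf{CM}})$ satisfy the condition by Blasius's theorem and 2.7(b).

Conversely, let $(P,p)$ satisfy it. Let $Q$ be the $T$-torsor of isomorphisms $P^{\mathsf{CM}}\to P$ over $P^{\mathsf{Art}}$, and let $q\in Q(\mathbb C)$ send $p^{\mathsf{CM}}$ to $p$. Choose a cofinal sequence $\mathbb Q=F_0\subset F_1\subset\cdots$ in $\mathcal F$, and put $T_n=T^{F_n}$. The induced $T_n$-torsor $Q_n$ has a $k$-point $a_n$. Write the image of $q$ in $Q_n(\mathbb C)$ as $a_nt_n$, with $t_n\in T_n(\mathbb C)$.

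For a critical character $\chi$ of $F_n(i)$ or of $\mathbb Q(i)$,
$$c^+(\chi;P,p)=\lambda_\chi(t_n)\cdot c^+(\chi;P^{\mathsf{CM}},p^{\mathsf{CM}}).$$
If $\chi$ has weight $\le-3$, then both periods are represented by $L(\chi,0)$, and so $\lambda_\chi(t_n)\in(E\otimes k)^\times$. It follows that $\lambda_\chi(\sigma t_n/t_n)=1$ for all $\sigma\in\operatorname{Aut}(\mathbb C/k)$. Now 2.7(a) shows that
$$t_n^2\in T_n(k)\text{ for all }n,\qquad t_0\in T_0(k).\tag{5}$$

The class of $Q$ in $\varprojlim^1T_n(k)$ is represented by the elements $s_n$ such that $u(a_{n+1})=a_ns_n$. We have $s_n=t_nu(t_{n+1})^{-1}$, and so (5) shows that the class is killed by $2$. By 2.3(b), it is zero.

We may therefore take the $a_n$ to come from a point $a\in Q(k)$. Then $q=at$ with $t=(t_n)\in T(\mathbb C)$. By (5) and 2.3(a), we can change $a$ so that $t_0=1$. Then $t^2$ lies in the kernel of $T(k)\to T_0(k)$, which is trivial. ∎

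**Remark 2.9.** The uniqueness proof uses only values of absolutely convergent Euler products.

**Notes.** The character $\nu_\Phi$ occurs in the period calculations of Deligne 1979, §8, and it underlies the reflex motive of Blasius 1986. Milne's proof that $H^1(\mathbb Q,T)$ is uncountable also rests on a local obstruction to being a norm, which he obtains from the theorem of Scholz and Reichardt.

## 3 The period torsor of abelian motives

**3.1.** In this section $\mathsf M$ is a Tannakian category of motives over $\mathbb Q$ that contains $\mathsf{CM}$ and satisfies the following condition:

> (∗) over $\mathbb Q^{\rm al}$, the kernel $H_{\rm B}$ of $G_{\rm B}^{\mathsf M}\to G_{\rm B}^{\mathsf{CM}}$ is a product of simple algebraic groups of index $1$ or $2$.

The condition holds for $\mathsf M=\mathsf{AV}$, where the factors of type $D^{\mathbb H}$ have index $2$ and the others have index $1$ (Milne 2004, proofs of 3.12 and 3.13). For the category $\mathcal H$ generated by the abelian varieties without factors of type $D^{\mathbb H}$, it holds with $H_{\rm B}$ simply connected (ibid., 3.24). For the category of all motives it is not known, but it follows from the hypothesis of ibid., 1.22.

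Write $G_{\rm B}=G_{\rm B}^{\mathsf M}$ and $G=(G^{\mathsf M}_{\rm dR})^\circ$. There is an exact sequence
$$1\to H\to G\to T\to1,$$
and $H^1(k,G)$ classifies the $G^{\mathsf M}$-torsors over $P^{\mathsf{Art}}$.

For a connected reductive group, $\pi_1$ denotes the algebraic fundamental group, that is, the cocharacters of a maximal torus modulo the coroots. It is an exact functor to Galois modules (Borovoi 1998).

### Lifting local points

**Lemma 3.2.** *We can write $G_{\rm B}^\circ=\varprojlim G_{{\rm B},n}$, where the $G_{{\rm B},n}$ are algebraic quotients by subgroups normal in $G_{\rm B}$, in such a way that*

(a) *$G_{{\rm B},n}$ is an extension of a group $S^{K_n}$, with $K_n=F_n(i)$ and $F_n\in\mathcal F$, by a direct factor of $H_{\rm B}$;*

(b) *$\Gamma_{K_n}$ acts trivially on $\pi_1(G_{{\rm B},n})$.*

*Proof.* The group $G_{\rm B}$ has a cofinal sequence of algebraic quotients. It therefore suffices, given one algebraic quotient $G'$, to find a quotient of the required kind dominating $G'^\circ$.

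Let $N$ be the product of the simple factors of $H_{\rm B}$ with trivial image in $G'$. It is defined over $\mathbb Q$ and normal in $G_{\rm B}$, and $H'=H_{\rm B}/N$ is algebraic. After enlarging $G'$ among the algebraic quotients of $G_{\rm B}/N$, we may suppose that $H'\subset G'$. Then $G'^\circ/H'$ is a quotient of $S^K$ for all large $K=F(i)$. For such a $K$, the image $G^K$ of $G_{\rm B}^\circ$ in $G'\times S^K$ is an extension of $S^K$ by $H'$.

Because motives are polarizable, $\operatorname{ad}h(i)$ is a Cartan involution of $H'_{/\mathbb R}$. It is inner, and so $H'_{/\mathbb R}$ has a compact maximal torus. On the cocharacters of the corresponding maximal torus of $G^K_{/\mathbb R}$,
$$\iota x=\langle\mathbf 1,x\rangle w-x,$$
where $\mathbf 1\in X^*(S^K)$ is the constant function. Indeed, this holds on the compact torus, and it holds on the connected centre because it holds on $S^K$.

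The same formula then holds on $\pi_1(G^K)$, and it shows that the action of $\iota$ commutes with that of $\Gamma$. Hence $\Gamma_{K'}$ acts trivially on $\pi_1(G^K)$ for some $K'=F'(i)\supset K$. As $\pi_1(G^{K'})$ embeds in $\pi_1(G^K)\times X_*(S^{K'})$, the group $G^{K'}$ satisfies (a) and (b). ∎

On twisting by the period torsor, we obtain exact sequences over $\mathbb Q$
$$1\to H_n\to G_n\to T_n\to1,\qquad G=\varprojlim G_n,\qquad T_n=T^{F_n}.$$
Each map $H_{n+1}\to H_n$ is the projection onto a direct factor.

Use the period point to identify $G_n$ with $G_{{\rm B},n}$ over $\mathbb C$. On conjugacy classes of cocharacters, the Galois action for $G_n$ is $\sigma*x=a(\sigma)\sigma x$. Here $\sigma x$ is the Galois action for $G_{{\rm B},n}$, and $a$ is the action of $\Gamma=\pi_0(G_{\rm B})$ by conjugation. These last two actions commute, because $\pi_0(G_{\rm B})$ is constant.

The class $[\mu]$ is determined by the Hodge filtration on $\omega_{\rm dR}$, which is defined over $\mathbb Q$. Thus $\sigma*[\mu]=[\mu]$, that is, $a(\sigma)[\mu]=\sigma^{-1}[\mu]$. Consequently
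$$\sigma*\tau[\mu]=\sigma\tau\sigma^{-1}[\mu]\qquad(\sigma,\tau\in\Gamma).\tag{6}$$

**Proposition 3.3.** *For every prime $v$ of $k$, the map $G_n(k_v)\to T_n(k_v)$ is surjective. Equivalently, $H^1(k_v,H_n)\to H^1(k_v,G_n)$ has trivial kernel.*

*Proof.* For complex $v$ there is nothing to prove.

*Finite primes.* Let $Y\subset\pi_1(G_n)$ be generated by the images of the classes $\tau[\mu]$. By (6), it is a submodule for the twisted action. By 3.2(b) and the relation $[\mu]+\iota[\mu]=[w]$ in $\pi_1$, it is generated by $[w]$ and the $x[\mu]$, $x\in\Delta_{F_n}$. These elements map to a basis of $X_*(T_n)$, and so
$$\pi_1(G_n)=\pi_1(H_n)\oplus Y$$
as Galois modules. For a connected reductive group over $k_v$, the set $H^1$ is functorially isomorphic to the torsion subgroup of the Galois coinvariants of $\pi_1$ (Kottwitz 1986, 1.2; Borovoi 1998). Hence $H^1(k_v,H_n)\to H^1(k_v,G_n)$ is injective.

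*Real primes.* The torus $T_{n/\mathbb R}$ is split, and its cocharacter group is generated by the $\tau\mu$. It suffices to lift each of these to a real cocharacter of $G_n$.

Let $c$ be complex conjugation on $G_{{\rm B},n}(\mathbb C)$, and let $\theta=\operatorname{ad}F_\infty$. The involution $\theta$ of $G_{{\rm B},n}$ is defined over $\mathbb Q$, and
$$\theta h(z)=h(\bar z),\qquad\theta\circ\mu=w\cdot\mu^{-1}.$$
Complex conjugation for the real form $G_{n/\mathbb R}$ is $\theta c$ (Deligne 1979, 1.4). Put $g=h(e^{\pi i/4})$ and $c_0=\operatorname{ad}h(i)\circ c$. Then $c_0$ defines a compact form of the derived group, and it commutes with $\theta$ because $h(-1)$ is central. Since $cg=g$ and $\theta g=g^{-1}$,
$$\operatorname{ad}g\circ\theta c\circ\operatorname{ad}g^{-1}=\theta c_0.$$
Thus $\operatorname{ad}g$ is an isomorphism over $T_n$ from $G_{n/\mathbb R}$ to the real form $G'$ defined by $\theta c_0$, and $\theta$ is a Cartan involution of $G'^{\rm der}$.

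Let $\mathfrak p$ be the $(-1)$-eigenspace of $\theta$ in $\operatorname{Lie}G'^{\rm der}$, and let $\mathfrak a\subset\mathfrak p$ be a maximal commutative subspace. It is the Lie algebra of an $\mathbb R$-split torus $A$.

For $\tau\in\operatorname{Aut}(\mathbb C)$, the rationality of $\theta$ on $G_{{\rm B},n}$ gives $\theta\circ\tau\mu=w\cdot(\tau\mu)^{-1}$. The component of $d(\tau\mu)(1)$ in the derived algebra is therefore a semisimple element of $\mathfrak p_{\mathbb C}$. Every such element is conjugate under $G'(\mathbb C)$ to an element of $\mathfrak a_{\mathbb C}$ (Kostant and Rallis 1971, Theorem 1). Hence $\tau\mu$ is conjugate to a cocharacter of $A\cdot Z(G')^\circ$. This torus is split, because $Z(G')^\circ$ is isogenous to $T_{n/\mathbb R}$. The conjugate cocharacter is therefore real, and it has the same image in $X_*(T_n)$ as $\tau\mu$. ∎

### Hasse principles

For a semisimple group over $k$ that is geometrically a product of simple groups of index $1$ or $2$, a locally trivial torsor is trivial (Milne 2004, 3.5, applied to the restriction of scalars). If the group is simply connected, triviality at the real primes suffices (Kneser, Harder, Chernousov; ibid., 3.6).

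**Corollary 3.4.** (a) *A class in $H^1(k,G_n)$ that is trivial at every prime is trivial. If $H$ is simply connected, triviality at the real primes suffices.*

(b) *For $\Omega=k$ and for $\Omega=k_v$, the map $\varprojlim^1G_n(\Omega)\to H^1(\Omega,T)$ is bijective.*

*Proof.* (a) Since $H^1(k,T_n)=0$, the class comes from an element of $H^1(k,H_n)$. By 3.3, this element is trivial at each prime where the given class is trivial. Now apply the Hasse principle for $H_n$.

(b) The fibre of $G_n\to T_n$ over a $k$-point is an $H_n$-torsor. It is locally trivial by 3.3, and hence trivial. Thus $G_n(\Omega)\to T_n(\Omega)$ is surjective in both cases. The maps $H_{n+1}(\Omega)\to H_n(\Omega)$ are also surjective, and so 1.2 and (1) apply. ∎

**Lemma 3.5.** (a) *A $G^{\mathsf M}$-torsor that is isomorphic to $P^{\mathsf M}$ at every finite prime admits a morphism to $P^{\mathsf{Art}}$.*

(b) *Over a finite extension of $k$, or over $k_v$ with $v$ finite, $P^{\mathsf{Art}}$ has no nontrivial automorphism.*

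(c) *Let $\Omega$ be $k$ or any $k_v$. A $G^{\mathsf M}$-torsor over $P^{\mathsf{Art}}$ that becomes isomorphic over $\Omega$ to the torsor $P^{\mathsf M}$ has trivial class in $H^1(\Omega,G)$.*

*Proof.* A $\Gamma_k$-torsor over $k$ is given by a continuous homomorphism $\phi\colon\Gamma_k\to\Gamma_k$ up to conjugacy, and $P^{\mathsf{Art}}$ is given by the identity (Milne 2004, 1.20, 2.1). The automorphism group of $P^{\mathsf{Art}}_{/\Omega}$ is the centralizer in $\Gamma_k$ of the image of $\operatorname{Gal}(\Omega^{\rm al}/\Omega)$. Hence (b) follows from 1.4(a).

Statement (b) implies (c) except at the infinite primes. Over $\mathbb C$, every $G$-torsor is trivial by 1.1(a). At a real prime, $P^{\mathsf{Art}}$ has exactly one nontrivial automorphism, by 1.4(b). The infinite Frobenius at that prime lifts it to an automorphism of $P^{\mathsf M}$. We can therefore make any isomorphism compatible with the maps to $P^{\mathsf{Art}}$.

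For (a), let $\phi$ correspond to the induced $\Gamma_k$-torsor. On the decomposition group of each finite prime, $\phi$ is conjugate to the inclusion. By Chebotarev's theorem, $\phi(\sigma)$ and $\sigma$ are conjugate in every finite quotient of $\Gamma_k$. Thus $\phi^{-1}(U)=U$ for every open normal subgroup $U$, and so $\phi$ is an automorphism. By 1.4(c), $\phi=\operatorname{ad}\alpha$ for some $\alpha\in\Gamma$. On a decomposition group it agrees with $\operatorname{ad}\gamma$ for some $\gamma\in\Gamma_k$, and 1.4(a) gives $\alpha=\gamma$. Hence $\phi$ is inner. ∎

**Theorem 3.6.** *Passage to the induced $G^{\mathsf{CM}}$-torsor gives a bijection from the set of isomorphism classes of $G^{\mathsf M}$-torsors that are everywhere locally isomorphic to $P^{\mathsf M}$ onto*
$$\text{Ш}(k,T)\approx\mathbb R\times\hat{\mathbb Z}^{\mathbb N}.$$
*Distinct classes remain distinct over every finite extension of $k$.*

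*Proof.* By 3.5, the set in question is the kernel of $H^1(k,G)\to\prod_vH^1(k_v,G)$. By 3.4(a) and 1.1(a), this equals the kernel of
$$\varprojlim{}^1G_n(k)\to\prod_v\varprojlim{}^1G_n(k_v).$$
Corollary 3.4(b) identifies it with $\text{Ш}(k,T)$, which was computed in 2.4.

If two of the torsors become isomorphic over a finite extension $k'$, then by 3.5(b) they have the same class in $H^1(k',T)$. By 2.3(b), they have the same class in $H^1(k,T)$. ∎

### Characterizing $P^{\mathsf{AV}}$

**Theorem 3.7.** *Let $\mathsf M$ satisfy* (∗)*; for example, let $\mathsf M=\mathsf{AV}$. Up to isomorphism, $P^{\mathsf M}$ is the unique $G^{\mathsf M}$-torsor $P$ over $k$ such that*

(a) *$P$ satisfies Deligne's condition, and*

(b) *$P_{/k_v}\approx P^{\mathsf M}_{/k_v}$ for every prime $v$.*

*If $H$ is simply connected, as it is for $\mathsf M=\mathcal H$, then* (b) *is needed only at the real primes.*

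*Proof.* The torsor $P^{\mathsf M}$ satisfies (a) by Blasius's theorem. Let $P$ satisfy (a) and (b). By (a), it has a morphism to $P^{\mathsf{Art}}$, and hence a class $\xi\in H^1(k,G)$. By 3.5(c) and 3.4(a), $\xi$ is trivial in every $H^1(k,G_n)$, and so it lies in $\varprojlim^1G_n(k)$. By 2.8, its image in $H^1(k,T)$ is zero. Now 3.4(b) shows that $\xi$ is trivial. ∎

Theorem 3.6 shows that condition (a) cannot be dropped. For abelian varieties, each of the local conditions is also needed.

**Proposition 3.8.** *Let $v_0$ be a finite or real prime of $k$. There is a $G^{\mathsf{AV}}$-torsor satisfying Deligne's condition that is isomorphic to $P^{\mathsf{AV}}$ at every $v\ne v_0$, but not at $v_0$.*

*Proof.* A geometrically simple factor $N$ of $H$ is defined over the fixed field $k'$ of its stabilizer in $\Gamma_k$, and $\operatorname{Res}_{k'/k}N$ is a direct factor of $H_{/k}$. It suffices to find such an $N$ and a class in $H^1(k',N)$ that is trivial at all primes not above $v_0$ and nontrivial at some prime above $v_0$. Indeed, the resulting torsor lies over $P^{\mathsf{CM}}$, and it differs from $P^{\mathsf{AV}}$ at $v_0$ by 3.3 and 3.5(c).

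We use two instances of Serre's specialization argument (Noot 1995; André 1996, §5). A Shimura variety of Hodge type has a Hodge generic point over $\mathbb Q^{\rm al}$. There is a quartic surface over $\mathbb Q$ whose Mumford–Tate group has derived group the full special orthogonal group of its primitive cohomology.

Let $v_0$ be real. The motive of the quartic surface lies in $\mathsf{AV}$ (Deligne and Milne 1982, 6.26). It provides a simply connected factor $N$ of type $B_{10}$ with $k'=k$. Over $k_{v_0}$, we have $N=\operatorname{Spin}(a,b)$ with $a+b=21$ and $a\geq11$. The quadratic forms of signatures $(a,b)$ and $(a-8,b+8)$ have the same discriminant and Hasse invariant, and so $H^1(k_{v_0},N)\neq1$. The required class exists because $H^1(k,N)\to\prod_{v\text{ real}}H^1(k_v,N)$ is bijective and $H^1(k_v,N)=1$ for finite $v$.

Let $v_0$ be finite, with residue characteristic $l$. Choose a totally real non-Galois cubic field $F\not\subset k$ in which $l$ splits completely. Take an adjoint group of type $D_5^{\mathbb H}$ over $F$ that is noncompact only at the inclusion $F\subset\mathbb R$. By Milne 2004, 3.14(c), and specialization, its restriction of scalars is the adjoint Mumford–Tate group of an abelian variety over $\mathbb Q^{\rm al}$. The noncompact factor gives a factor $N$ of $H$ of index $2$.

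The set of $\tau\in\Gamma$ for which $\tau[\mu]$ has a nontrivial component in $N^{\rm ad}$ is $\Gamma_F$. By (6), the stabilizer of $N$ for the twisted action normalizes $\Gamma_F$. As $F$ has no nontrivial automorphism, the stabilizer is contained in $\Gamma_F$. Thus $k'\supset kF$, and $k'$ has at least two primes above $v_0$.

The image of $H^1(k',N)$ in $\bigoplus_{v'}H^1(k'_{v'},N)$ is the kernel of the sum map to $\pi_1(N)=\mathbb Z/2$, and each nonarchimedean term maps bijectively onto $\mathbb Z/2$ (Kottwitz 1986, 1.2, 2.6). Hence there is a class that is nontrivial at exactly two primes, both above $v_0$. ∎

**Remark 3.9.** For $\mathsf M=\mathsf{AV}$, the conditions in 3.7 can be stated without de Rham cohomology. Condition (a) involves only the Taniyama group and Hecke $L$-series. At a real prime, $P^{\mathsf{AV}}$ is the torsor defined by the infinite Frobenius. At a finite prime, it is obtained from the Galois action on étale cohomology by Fontaine's functor, because Hodge classes on abelian varieties are compatible with the $p$-adic comparison isomorphism (Blasius 1994).

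**Notes.** The splitting of $\pi_1$ in 3.3 is an equivariant version of the familiar device of lifting a Hodge cocharacter to a group with simply connected derived group (cf. Milne and Shih 1982, §3). Milne (2004, 3.31) compares the $\varprojlim^1$ terms of $G$ and $T$ to show that the class over $\mathbb R$ does not determine $P^{\mathcal H}\to P^{\mathsf{Art}}$.

## References

André, Y. 1996. Pour une théorie inconditionnelle des motifs. Publ. Math. IHÉS 83, 5–49.

Blasius, D. 1986. On the critical values of Hecke $L$-series. Ann. of Math. 124, 23–63.

Blasius, D. 1994. A $p$-adic property of Hodge classes on abelian varieties. Proc. Sympos. Pure Math. 55, Part 2, 293–308.

Blasius, D., and M. Borovoi. 1999. On period torsors. Proc. Sympos. Pure Math. 66, Part 1, 1–8.

Borovoi, M. 1998. Abelian Galois cohomology of reductive groups. Mem. Amer. Math. Soc. 132, no. 626.

Deligne, P. 1979. Valeurs de fonctions $L$ et périodes d'intégrales. Proc. Sympos. Pure Math. 33, Part 2, 313–346.

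Deligne, P., and J. S. Milne. 1982. Tannakian categories. Lecture Notes in Math. 900, 101–228.

Fuchs, L. 1970. Infinite abelian groups, Vol. I. Academic Press.

Kostant, B., and S. Rallis. 1971. Orbits and representations associated with symmetric spaces. Amer. J. Math. 93, 753–809.

Kottwitz, R. 1986. Stable trace formula: elliptic singular terms. Math. Ann. 275, 365–399.

Kufner, H.-U. 2024. Deligne's conjecture on the critical values of Hecke $L$-functions. arXiv:2406.06148.

Milne, J. S. 2004. Periods of abelian varieties. Compositio Math. 140, 1149–1175; arXiv:math/0209076.

Milne, J. S., and K.-y. Shih. 1982. Conjugates of Shimura varieties. Lecture Notes in Math. 900, 280–356.

Mochizuki, S. 2004. The absolute anabelian geometry of hyperbolic curves. In Galois theory and modular forms, Kluwer, 77–122.

Neukirch, J., A. Schmidt, and K. Wingberg. 2008. Cohomology of number fields, second edition. Springer.

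Noot, R. 1995. Abelian varieties: Galois representation and properties of ordinary reduction. Compositio Math. 97, 161–171.

Schappacher, N. 1988. Periods of Hecke characters. Lecture Notes in Math. 1301.

Shimura, G. 1975. On some arithmetic properties of modular forms of one and several variables. Ann. of Math. 102, 491–515.

Wintenberger, J.-P. 1990. Torseurs pour les motifs et pour les représentations $p$-adiques potentiellement de type CM. Math. Ann. 288, 1–8.
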